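\documentclass[headsepline=true]{scrartcl}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[top=1.2in,bottom=1.2in,left=1in,right=1in]{geometry}

\newcommand{\z}{\mathbb{Z}}
\newcommand{\q}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\C}{\mathscr{C}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\rk}{rk}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}

\title{On the irreducibility of the zero polynomials of extremal and theta modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $j$-invariants of the non-elliptic zeros of the Eisenstein series of weight $k$ are expected to form a single Galois orbit, but this is known only for a thin set of weights. The extremal modular form $1+O(q^{\dim M_k})$ has its zeros on the same arc, and for $k=p-1$ it also lifts the supersingular polynomial. We prove that its zero polynomial is irreducible over $\q$ for almost all weights $k$. The same holds for the theta modular forms of every even unimodular lattice. For a quarter of all weights we show in addition that the Galois group in the extremal case contains the alternating group.
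\end{abstract}

\section{Introduction}

Let $M_k$ be the space of modular forms of even weight $k$ for $\mathrm{SL}_2(\z)$ with rational Fourier coefficients, and let $E_k$, $\Delta$ and $j$ have their usual meaning. For $k\neq 2$ write
\[
k=12n_k+4a_k+6b_k,\qquad a_k\in\{0,1,2\},\quad b_k\in\{0,1\}.
\]
Every $g\in M_k$ has a unique expression
\[
g=\Delta^{n_k}E_4^{a_k}E_6^{b_k}\,P[g](j),\qquad P[g]\in\q[j],\quad \deg P[g]\le n_k .
\]
We call $P[g]$ the \emph{zero polynomial} of $g$; it is also known as the Faber polynomial. Its roots are the $j$-invariants of those zeros of $g$ that are not forced by the weight.

The factorisation of $P[E_k]$ is well understood in two situations. Over $\mathbb{R}$, all its roots lie in $(0,1728)$, by Rankin and Swinnerton-Dyer \cite{RSD}. Modulo a prime $p=k+1$, its roots are the supersingular $j$-invariants other than $0$ and $1728$, by Deligne; see \cite{KZ}. The factorisation over $\q$ is a long-standing problem. Gekeler's computations \cite{Gekeler} suggest that $P[E_k]$ is always irreducible with full symmetric Galois group, and Cornelissen \cite{Cornelissen} studied the analogous question over function fields. The following is known.

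\begin{thm}[Gonz\'alez \cite{Gonzalez}]
The polynomial $P[E_k]$ is irreducible over $\q$ if $k=12\cdot 2^{\ell}$ with $\ell\ge0$.
\end{thm}

Chiriac and Jorza \cite{CJ} extended this to certain combinations of powers of Eisenstein series, again in degrees that are powers of two. Much more is known for the hypergeometric lifts of the supersingular polynomial found by Kaneko and Zagier \cite{KZ}. These are Jacobi polynomials, and a recent preprint of Nguyen-Dang \cite{ND} proves their irreducibility in every degree, using orthogonality and the Jacobi differential equation.

Here we consider forms that are defined by prescribing their first Fourier coefficients, for which these tools are not available. To our knowledge, irreducibility was not known for any of the families below on a set of weights of positive density. We prove it on a set of density one.

\subsection{Theta modular forms}

For a power series $\Phi$ in $q$ and an even $k\ge4$, let $\C_k\Phi$ be the unique form of weight $k$ and level one with
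\[
\C_k\Phi=\Phi+O(q^{n_k+1}).
\]
The operator $\C_k$ is linear and is defined over $\z$, so it commutes with reduction modulo any integer. Following Ringeling \cite{Ringeling}, we call $\C_k\theta_L$ the \emph{theta modular form} of weight $k$ of a lattice $L$ with theta series $\theta_L$. He determined the factorisation of $P[\C_k\theta_L]$ modulo $p$ for $L=\z$ and $k=(p+1)/2$, and for the hexagonal lattice and $k=p+1$ with $p\equiv 2 \bmod 3$.

The zero lattice gives the \emph{extremal modular form} $\C_k1$. It is the theta series of any extremal even unimodular lattice of rank $2k$. It shares both classical properties of $E_k$: the roots of $P[\C_k1]$ lie in $[0,1728]$, by Duke and Jenkins \cite{DJ}, and $\C_{p-1}1\equiv E_{p-1} \bmod p$.

\begin{exmp}
We have $P[\C_{12}1]=j-720$ and
\[
P[\C_{36}1]=j^3-2160j^2+965520j-27302400 .
\]
Modulo $37$ this cubic is the supersingular polynomial $(j-8)(j^2-6j-6)$. It has no root modulo $17$, so it is irreducible over $\q$.
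\end{exmp}

\subsection{Results}

A statement holds for \emph{almost all} weights if the number of even $k\le X$ for which it fails is $o(X)$.

\begin{thm}\label{Main}
Let $f\in M_\kappa$, with $\kappa\ge0$, have integer Fourier coefficients and constant term $1$. Then $P[\C_kf]$ is irreducible over $\q$ for almost all weights $k$.

In particular, this holds for the extremal modular forms $\C_k1$, and for $\C_k\theta_L$ whenever $\theta_L=\sum_{x\in L}q^{(x,x)/2}$ is the theta series of an even unimodular lattice.
\end{thm}

In three of the twelve even residue classes modulo $24$ we can also describe the Galois group.

\begin{thm}\label{Galois}
For almost all $k\equiv 2,18,22 \bmod 24$, the Galois group of $P[\C_k1]$ over $\q$ is the alternating or the symmetric group of degree $n_k$.
\end{thm}

We do not prove that the exceptional sets are finite. The method does not apply to $E_k$ itself, or to theta series of higher level.

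The proof of Theorem \ref{Main} starts from the zeros modulo $p$. Let $p\ge5$ be a prime, let $w$ be a positive multiple of $12$, and suppose that
\begin{equation}\label{shape}
k=\kappa+u(p-1)+wp^e<(w+12)p^e
\end{equation}
with integers $u,e\ge0$. Then
\begin{equation}\label{cong}
\C_kf\equiv f\,E_{p-1}^{\,u}\,(\C_w1)^{p^e} \mod p,
\end{equation}
because both sides have weight $k$ and are congruent to $f+O(q^{n_k+1})$. For $f=1$, congruences of this kind were studied by Bannai, Koike, Shinohara and Tagami \cite{BKST}.

\begin{exmp}
Since $1752=30\cdot10+12\cdot11^2$, we have
\[
P[\C_{1752}1]\equiv j^{10}(j-1)^{15}(j-5)^{121} \mod 11 .
\]
\end{exmp}

Thus the roots gather $p$-adically in a few large clusters. The main step is to show that, for most $u$, a factor must contain either almost all or almost none of each cluster.

\begin{thm}\label{Local}
Fix $f$ as in Theorem \ref{Main} and $e\ge3$. Let $p\equiv11\bmod12$ be a large prime, and let $w$ be a multiple of $12$ with $0<w<p-1$. There is $b=b(p,w)\in\{2,3\}$ such that the following holds for all but $o(p^{e-1})$ of the integers $u$ with
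\begin{equation}\label{range}
b+\tfrac{19}{20}\le u/p^{e-1}<b+1,
\end{equation}
uniformly in $w$ as $p\to\infty$. For $k$ as in \eqref{shape}, the degree $d$ of any monic divisor of $P[\C_kf]$ in $\z_p[j]$ satisfies
\begin{equation}\label{degrees}
12d=tu+t'p^e+O(p^2)
\end{equation}
for some integers $0\le t\le p-1$ and $0\le t'\le w$ with $t$ even.
\end{thm}

A given large prime is of use for a proportion of order $1/p$ of the weights. Since $\sum1/p$ diverges, a second moment argument supplies two such primes for almost every weight. Comparing \eqref{degrees} at these two primes leaves only factors of very small degree or codegree. These are excluded by a transcendence argument.

\section{Proofs}

We fix $f$ and $\kappa$, and write $P_k=P[\C_kf]$ and $k'=k-\kappa$. The polynomial $P_k\in\z[j]$ is monic of degree $n_k$. Implied constants may depend on $f$.

We first set up modular forms modulo a prime $p\ge5$. Until the end of Section \ref{sec:local}, a \emph{form} is a homogeneous element of $\Mb=\Fp[E_4,E_6]$, and $\ord$ is the order of a $q$-expansion. A non-zero form of weight $k$ and order $N$ is divisible by $\Delta^N$, so $12N\le k$.

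Let $A$ and $B$ be the reductions of $E_{p-1}$ and $E_{p+1}$. Their $q$-expansions are $1$ and $E_2$. When we add forms of different weights, we tacitly multiply by a power of $A$. Put $\Theta=q\,d/dq$, and let $\partial$ be the derivation of $\Mb$ given in weight $k$ by $\partial g=12\Theta g-kE_2g$. We use the following facts from \cite{SwD}. The form $A$ is squarefree and coprime to $B$, and
\[
\partial A=B,\qquad \partial B=-E_4A,\qquad \partial\Delta=0,\qquad 12\Theta g=A\,\partial g+kBg .
\]
In particular, $\Theta$ raises weights by $p+1$.

For $\Phi\in\Fp[[q]]$ and even $k\ge4$, define the \emph{excess}
\[
\ex_k(\Phi)=12\ord(\Phi-\C_k\Phi)-k .
\]
It is at least $-2$, since $12(n_k+1)\ge k-2$. No form of weight $k$ approximates $\Phi$ to higher order than $\C_k\Phi$. The excess has the following description by Serre duality.

\begin{lem}\label{dual}
The constant term of $\Phi G$ vanishes for all $G\in\Delta^{-m}\Mb_{12m+2-k}$ if and only if $12m-k<\ex_k(\Phi)$.
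\end{lem}

\begin{proof}
The product $(\C_k\Phi)G$ has weight $2$, so it is $\Theta j$ times a polynomial in $j$. Its constant term vanishes, because this is so in characteristic zero. We may therefore replace $\Phi$ by $\Phi-\C_k\Phi$, whose order is some $N\ge n_k+1$. If $m<N$, all the constant terms vanish. If $m\ge N$, take $G=j^{N-n_k-1}E_4^{2-a_k}E_6^{1-b_k}/\Delta^{n_k+1}$, which has a pole of exact order $N$.
\end{proof}

\subsection{The excess of a $p$-th power}

We will show that if $\Psi$ has small excess, then so does $\Psi^p$ in most weights. The first lemma gives a weak bound. We use it both for our fixed $f$ and for $f=1$.

\begin{lem}\label{weak}
Let $\Psi\in\Fp[[q]]$, let $k_1\ge4$ be even, and let $\ex_{k_1}(\Psi)+2\le b<p-\kappa$. Put $k=\kappa+pk_1+b(p-1)$ and $R=\C_k(f\Psi^p)$. Then $\ex_k(f\Psi^p)\le\kappa+p+1$. Moreover, $R\ne0$ and every root of $P[R]$ has multiplicity at most $p$.
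\end{lem}

\begin{proof}
Consider the form
\[
W=12(f\,\Theta R-R\,\Theta f)=A(f\,\partial R-R\,\partial f)+k'BfR
\]
of weight $k+\kappa+p+1$. Its order is at least $\ord(f\Psi^p-R)\ge n_k+1$.

Suppose that $W=0$. Then $R/(fA^b(E_6/E_4)^{pk_1})$ is a rational function of $j$ with derivative zero. Hence $R=fA^bg^p$, where $g$ is a quotient of forms and has weight $k_1$. No irreducible form divides $fA^b$ as often as $p$ times, so $g$ is a form. Now $p\ord(\Psi-g)\ge n_k+1$ gives
\[
p\bigl(k_1+\ex_{k_1}(\Psi)\bigr)\ge k-2\ge pk_1+pb-p-1,
\]
which contradicts $\ex_{k_1}(\Psi)\le b-2$.

So $W\neq0$, which proves the bound on the excess and shows that $R\ne0$. If $\beta$ is a root of $P[R]$ of multiplicity $\mu$, then $(E_4^3-\beta\Delta)^{\mu-1}$ divides $W/\Delta^{n_k+1}$. This form has weight at most $\kappa+p+3$, so $\mu\le p$.
\end{proof}

To iterate, we must improve the bound $p+1$ to $o(p)$. This will follow from a property of certain ideals of $\Mb$. Its proof uses a familiar principle: a large gap in the splitting type of a bundle with connection produces a horizontal subbundle.

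Let $\mathcal K$ be the graded ring obtained from $\Mb$ by inverting all non-zero forms. Let $N$ be a graded submodule of rank $\rho$ in a graded free $\Mb$-module $V$. The $\mathcal K$-line spanned by $\bigwedge^\rho N$ contains a homogeneous vector of $\bigwedge^\rho V$ with coprime coordinates. We call its degree the \emph{height} $\hgt(N)$. The height is at most the sum of the degrees of any $\rho$ independent homogeneous elements of $N$. If $V=V'\oplus V''$, with $N'=N\cap V'$ and $N''$ the projection of $N$ to $V''$, then
\begin{equation}\label{subadd}
\hgt(N')+\hgt(N'')\le\hgt(N).
\end{equation}
Indeed, the component of the vector of $N$ in $\bigwedge^{\rk N'}V'\otimes\bigwedge^{\rk N''}V''$ is a non-zero multiple of the tensor product of the vectors of $N'$ and $N''$, and this tensor product has coprime coordinates.

Let $V_l$ be the module of homogeneous polynomials of degree $l$ in $x,y$ over $\Mb$. We grade it by $\deg x=0$ and $\deg y=2$, and extend $\partial$ to it by $\partial x=y$ and $\partial y=-E_4x$. A graded submodule is \emph{stable} if $\partial$ maps it into itself.

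\begin{lem}\label{stable}
If $l<p$ and $N\subset V_l$ is stable of rank $\rho$, then $\hgt(N)\ge\rho(l+1-\rho)p$.
\end{lem}

\begin{proof}
The element $Z=Bx-Ay$ has degree $p+1$ and satisfies $\partial Z=0$. The elements $v_i=Z^{l-i}(x/A)^i$, for $0\le i\le l$, form a $\mathcal K$-basis of $\mathcal KV_l$, and $\partial v_i=-iA^{-2}v_{i-1}$.

We claim that $\mathcal KN$ is spanned by $v_0,\dots,v_{\rho-1}$. Suppose that it contains $v_0,\dots,v_{s-1}$, where $0\le s<\rho$. Choose in it a homogeneous combination of $v_s,\dots,v_i$ in which $v_i$ has coefficient $1$, with $i\ge s$ minimal. Suppose that $i>s$, and let $c$ be the coefficient of $v_{i-1}$. Applying $\partial$ and using minimality, we get $\partial c=iA^{-2}$. But $c$ has weight $-2p$, so the $q$-expansion of $\partial c$ is $12\Theta c$. This has no constant term, whereas $iA^{-2}$ has $q$-expansion $i\ne0$. Hence $i=s$, and the claim follows by induction.

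So $\mathcal KN$ has the basis $Z^{l+1-\rho}x^{\rho-1-i}y^i$, for $0\le i<\rho$. The exterior product of this basis has a power of $A$ and a power of $B$ among its coordinates, up to sign. Its coordinates are therefore coprime, and its degree is at least $\rho(l+1-\rho)(p+1)$.
\end{proof}

\begin{prop}\label{ideal}
Let $0<\eta<1$. Let $I\subset6\z\cap[0,L]$ contain $0$ and have more than $6/\eta$ elements, and let $l>5L/\eta+3$. If $p$ is large in terms of $\eta$, $L$ and $l$, then the ideal
\[
\mathfrak a=\sum_{i\in I}\Delta^{i(p-1)/12}\,(A,B)^{l-i}
\]
contains every form of weight at least $l(p-1)+\eta p$.
\end{prop}

\begin{proof}
Put $l_i=l-i$ and $V=\bigoplus_{i\in I}V_{l_i}$. The map
\[
V\to\Mb,\qquad (F_i)_{i\in I}\mapsto\sum_{i\in I}\Delta^{i(p-1)/12}F_i(A,B),
\]
has image $\mathfrak a$, commutes with $\partial$, and raises degrees by $l(p-1)$. Its kernel $K$ is stable, and is free of rank $\rk V-1$ by the syzygy theorem. Let $\gamma_s$ be the degrees of the monomial basis of $V$, and $\delta_s$ those of a homogeneous basis of $K$. The Hilbert series of $\Mb/\mathfrak a$ is
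\[
\frac{1-T^{l(p-1)}\bigl(\sum T^{\gamma_s}-\sum T^{\delta_s}\bigr)}{(1-T^4)(1-T^6)} .
\]
It is a polynomial, because $A^l,B^l\in\mathfrak a$. So it suffices to show that all $\delta_s\le\eta p$. Since the numerator has a double zero at $T=1$, we have
\[
\sum\delta_s=l(p-1)+\sum\gamma_s=lp+O(1).
\]

Suppose that some $\delta_s>\eta p$. The number of the $\delta_s$ is bounded, so there is $\delta\in[\eta p/2,\eta p]$ such that none of them lies in $(\delta,\delta+2]$. Let $N$ be generated by the basis elements of $K$ of degree at most $\delta$. It is stable, because $\partial$ raises degrees by $2$. Put $c=\rk K-\rk N\ge1$. For large $p$,
\[
0\le\hgt(N)\le lp+O(1)-c\eta p/2\le(l-c\eta/3)p .
\]
In particular $c\le3l/\eta$.

Choose any ordering of $I$. Intersect $N$ with the sum of the summands of $V$ up to and including $V_{l_i}$, and project to $V_{l_i}$. This gives a stable submodule of $V_{l_i}$, of rank $\rho_i$ say. By \eqref{subadd} and Lemma \ref{stable},
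\begin{equation}\label{ranks}
\sum_{i}\rho_i(l_i+1-\rho_i)\le l-c\eta/3,\qquad\text{while}\qquad\sum_i(l_i+1-\rho_i)=c+1 .
\end{equation}
We have $2(l_i-1)>l$. Hence $\rho_i\in\{0,1,l_i,l_i+1\}$ for all $i$, and $\rho_i\in\{1,l_i\}$ for at most one $i$.

\emph{Case $c\le3L/\eta$.} Then $c+1<l_i$ for all $i$, so the second relation in \eqref{ranks} excludes $\rho_i\le1$. It then gives $c+1\le1$, a contradiction.

\emph{Case $c>3L/\eta$.} Then $l-c\eta/3<l_i$ for all $i$, so $\rho_i\in\{0,l_i+1\}$ for all $i$ and all orderings. Exchanging two adjacent indices $i,i'$ preserves $\rho_i+\rho_{i'}$ and all other ranks. Since $l_i\ne l_{i'}$, it preserves $\rho_i$ and $\rho_{i'}$ separately. So $\rho_i$ does not depend on the ordering. Placing $i$ first shows that $\rho_i\le\rk(K\cap V_{l_i})=l_i$. Thus all $\rho_i$ vanish, and $c=\rk V-1\ge|I|\,l/2>3l/\eta$. This is again a contradiction.
\end{proof}

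\begin{prop}\label{step}
Let $0<\eta<1$, and let $p$ be large in terms of $\eta$. Let $\Psi\in\Fp[[q]]$ and let $k_1\ge4$ be even. Then at most $\eta p$ integers $b$ satisfy
\[
\ex_{k_1}(\Psi)+2\le b<p\qquad\text{and}\qquad\ex_{pk_1+b(p-1)}(\Psi^p)>\eta p .
\]
\end{prop}

\begin{proof}
Fix integers $r>12/\eta$, $L\ge24r/\eta$ and $l>10L/\eta+3$. Suppose that there are more than $\eta p$ such integers, and discard the smallest $l+1$ of them. Some interval of length $L$ contains at least $6r$ of the others, and $r$ of these are congruent modulo $6$. Write them as $b-i$ with $i\in I$, where $0\in I\subset6\z\cap[0,L]$. All of them exceed $l$, and $b-l\ge\ex_{k_1}(\Psi)+2$.

Put $k=pk_1+b(p-1)$. Choose $m$ such that $\nu=12m+2-k$ lies in $[\eta p/2,\eta p]$, and put $m_i=m-i(p-1)/12$. For $G\in\Fp((q))$ let $\lambda(G)$ be the constant term of $\Psi^pG$. By Lemma \ref{dual}, $\lambda$ vanishes on $\Delta^{-m_i}\Mb_\nu$ for every $i\in I$. It also vanishes on the image of $\Theta$, because $\Theta\Psi^p=0$.

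An element $G\in\Delta^{-m_i}\Mb_{\nu-2s-2}$ has weight congruent to $b-i-2s$ modulo $p$. Since $12\Theta E_2=E_2^2-E_4$, we get
\[
12\,\Theta(E_2^sG)=(b-i-s)E_2^{s+1}G+E_2^s\,\partial G-sE_2^{s-1}E_4G .
\]
The first coefficient is non-zero modulo $p$ for $0\le s<l$. By induction, $\lambda$ vanishes on $\Delta^{-m_i}E_2^s\Mb_{\nu-2s}$ for $0\le s\le l$. As $A$ and $B$ have $q$-expansions $1$ and $E_2$, it follows that $\lambda(\Delta^{-m}g)=0$ for every $g\in\mathfrak a$ of weight $\nu+l(p-1)$. By Proposition \ref{ideal}, applied with $\eta/2$, every form of this weight lies in $\mathfrak a$. Lemma \ref{dual} now gives
\[
\ex_{k-l(p-1)}(\Psi^p)>\nu-2+l(p-1)>p+1 .
\]
This contradicts Lemma \ref{weak}, applied with $f=1$ and with $b-l$ in place of $b$.
\end{proof}

\subsection{Factors over $\z_p$}\label{sec:local}

Let $p$ and $w$ be as in Theorem \ref{Local}. Write
\[
h=\C_w1=1+\epsilon,\qquad \Lambda=\frac{(1+\epsilon)^p-1-\epsilon^p}{p},\qquad S=\frac{E_{p-1}-1}{p}.
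\]
These series are $p$-integral, and we use the same letters for their reductions. The next lemma starts the iteration of Proposition \ref{step}, and defines $b(p,w)$.

\begin{lem}\label{start}
If $p$ is large, there is $b\in\{2,3\}$ with $\ex_{pw+b(p-1)}(\Lambda)\le0.9p$.
\end{lem}

\begin{proof}
We work modulo $p$. Since $0<w<p-1$, the form $A$ does not divide $wBh$, so $\Theta h\ne0$. Hence $m=\ord\epsilon$ satisfies $w/12+1\le m\le\ord\Theta h<p$. The form
\[
\omega=h^{p-1}\Theta h=\Theta\Lambda+\epsilon^{p-1}\Theta\epsilon
\]
has weight $pw+p+1$ and agrees with $\Theta\Lambda$ up to $O(q^{pm})$. Its coefficient of $q^{pm}$ is non-zero, so $\omega$ is not in the image of $\Theta$.

For $b=2,3$ put $\kappa_b=pw+b(p-1)$, $g_b=\C_{\kappa_b}\Lambda$, $N_b=\ord(\Lambda-g_b)$ and $x_b=12N_b-\kappa_b$. The form $\Theta g_b-\omega$ is non-zero, has weight $\kappa_b+p+1<12pm$, and has order at least $\min(N_b,pm)$. Therefore $N_b<pm$ and $x_b\le p+1$.

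Suppose that $x_2,x_3>0.9p$. Then $12(N_3-N_2)=p-1+x_3-x_2>0.9p-2$. So
\[
g_3-g_2=\Delta^{N_2}F,\qquad \Theta g_2-\omega=\Delta^{N_2}F',
\]
where $F\ne0$ has weight $\nu=p-1-x_2<0.1p$ and $F'$ has weight $\nu+2$. It follows that
\[
12(\Theta g_3-\omega)=\Delta^{N_2}G,\qquad G=AF_1+BF_0,\quad F_1=12F'+\partial F,\quad F_0=-3F,
\]
and hence $\ord G\ge N_3-N_2$. The form $W=F_1(F_1+\partial F_0)-F_0(\partial F_1-E_4F_0)$ satisfies
\[
AW=(F_1+\partial F_0)G-F_0\,\partial G .
\]
Thus $12\ord W>0.9p-2$. Its weight is only $2\nu+4$, so $W=0$. But $W$ is the determinant of $v=F_1x+F_0y$ and $\partial v$ in $V_1$. So $\mathcal Kv\cap V_1$ is stable of rank one and of height at most $\nu+2<p$. This contradicts Lemma \ref{stable}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Local}]
We first lift \eqref{cong} modulo $p^2$. Put $H=fE_{p-1}^uh^{p^e}$. We have
\[
E_{p-1}^u\equiv1+puS,\qquad h^{p^e}\equiv(1+\epsilon^{p^{e-1}})^p\equiv1+p\Lambda^{p^{e-1}}+\epsilon^{p^e}\mod p^2,
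\]
and $\epsilon^{p^e}=O(q^{n_k+1})$. Applying $\C_k$ to $H$ gives
\[
\C_kf\equiv H-pR \mod p^2,\qquad R=\C_k\bigl(f\cdot(uS+\Lambda^{p^{e-1}})\bigr)\in\Mb_k .
\]

The series $S$ is a constant multiple of $\sum\sigma_{p-2}(n)q^n$. So, modulo $p$, the series $\Gamma=S-S^p$ is a constant multiple of $\sum_{p\nmid n}\sigma_{p-2}(n)q^n$, hence of $\Theta^{p-2}B$. It is thus a form of weight $p^2-1$. We have $S=\sum_{i=0}^{e-2}\Gamma^{p^i}+S^{p^{e-1}}$, and
\[
\C_k(f\Gamma^{p^i})=f\,\Gamma^{p^i}A^{u-p^i(p+1)}h^{p^e}\qquad(0\le i\le e-2).
\]
By \eqref{range}, the exponent of $A$ here is at least $p^{e-1}$. Write $u=\sum_{i<e}u_ip^i$ in base $p$, and put $\Psi=\Lambda+u_0S$. We have shown that
\begin{equation}\label{R}
R-\C_k\bigl(f\Psi^{p^{e-1}}\bigr)\quad\text{is divisible by}\quad(Ah)^{p^{e-1}}.
\end{equation}

Next we choose the digits, in the order $u_0,u_{e-2},\dots,u_1$. Fix a small $\eta>0$. Put $k_i=\lfloor u/p^i\rfloor(p-1)+wp^{e-i}$, so that
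\[
k_{e-1}=pw+b(p-1),\qquad k_i=pk_{i+1}+u_i(p-1),\qquad k_0=k'.
\]
The series whose excess in weight $k_{e-1}$ is greater than $0.9p$ form a vector space. By Lemma \ref{start} it does not contain $\Lambda$. So $\ex_{k_{e-1}}(\Psi)\le0.9p$ for all but at most one value of $u_0$. We exclude this value, and all $u_0$ outside $[\eta p+2,p-\kappa)$.

By \eqref{range} we have $u_{e-2}\ge0.9p+2$. We can therefore apply Proposition \ref{step} for $i=e-2,\dots,1$ in turn. Each time we exclude the values $u_i<\eta p+2$ and at most $\eta p$ others, and obtain $\ex_{k_i}(\Psi^{p^{e-1-i}})\le\eta p$. In all we have excluded $O(e\eta p^{e-1})$ integers $u$. As $\eta$ is arbitrary, it suffices to prove \eqref{degrees} for the remaining ones.

For these, Lemma \ref{weak} applies to $\Psi^{p^{e-2}}$ and the digit $u_0$. Let $\mathcal Z\subset\overline{\mathbb F}_p$ be the set of roots of $j(j-1728)P[A]P[h]$. These are the $j$-invariants of the zeros of $Ah$, since $p\equiv11\bmod12$. We have $|\mathcal Z|\le p$. By Lemma \ref{weak} and \eqref{R}, the polynomial $P[R]$ vanishes to order at most $p$ at each $\beta\in\mathcal Z$.

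Lift $\beta$ to an element $\tilde\beta$ of the Witt ring of $\overline{\mathbb F}_p$. If $\beta$ is a root of the separable polynomial $j(j-1728)P[A]$, we take for $\tilde\beta$ a root of $j(j-1728)P[E_{p-1}]$. Put $Y=j-\tilde\beta$. The polynomial
\[
P[H]=j^{\lfloor(u+a_\kappa)/3\rfloor}(j-1728)^{\lfloor(u+b_\kappa)/2\rfloor}\,P[f]\,P[E_{p-1}]^u\,P[h]^{p^e}
\]
lies in the ideal $(p^2,Y^{p+1})$. Indeed, either it is divisible by $Y^{p+1}$, or $P[h]\in(p,Y)$ and then $P[h]^{p^e}\in(p^2,Y^{p^e})$. Hence $P_k\notin(p^2,Y^{p+1})$. If $P_k=Q_1Q_2$ with monic $Q_1,Q_2\in\z_p[j]$, the two factors therefore cannot both lie in $(p,Y^{p+1})$.

So the multiplicity of $\beta$ in $Q_1\bmod p$ is within $p$ of either $0$ or the multiplicity $m_\beta$ of $\beta$ in $P[H]\bmod p$. The formula for $P[H]$ shows that $12m_\beta=t_\beta u+t'_\beta p^e+O(1)$, with even integers $t_\beta,t'_\beta\ge0$ satisfying $\sum t_\beta=p-1$ and $\sum t'_\beta=w$. Only $O(1)$ roots of $P[H] \bmod p$ lie outside $\mathcal Z$. Summing over $\beta$ gives \eqref{degrees}.
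\end{proof}

\subsection{Factors of large degree}

In this subsection $k'$ is a uniformly random even integer in $(X,2X]$, and $X\to\infty$. For $e\ge13$, let $\mathcal P_e$ be the set of primes $p\equiv11\bmod12$ with
\[
p^{e+1/2}\le X\le p^{e+2/3}.
\]
These sets are disjoint, so $p$ determines $e$. If $p\in\mathcal P_e$ and $\tilde p\in\mathcal P_{\tilde e}$ with $\tilde e\ge20e$, then $\tilde p\le p^{1/19}$.

We say that $p\in\mathcal P_e$ \emph{fits} if $k'=u(p-1)+wp^e$ with $w$ as in Theorem \ref{Local} and $u$ as in \eqref{range}. This means that, for some multiple $w$ of $12$, we have $k'\equiv w\bmod(p-1)$ and $k'$ lies in a certain interval
\[
J_{p,w}\subset[wp^e,(w+4)p^e]\qquad\text{of length}\quad(p-1)p^{e-1}/20 .
\]
Here $w\le2p^{2/3}$. We say that $p$ is \emph{good} if moreover $\gcd(w,p-1)=2$ and $u$ is not one of the exceptions in Theorem \ref{Local}.

\begin{lem}\label{primes}
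Let $\varepsilon>0$ and $e_0\ge13$. There is $e_1$ such that, for large $X$, the set $\mathcal P_{e_0}\cup\dots\cup\mathcal P_{e_1}$ contains a good prime with probability at least $1-\varepsilon$.
\end{lem}

\begin{proof}
Fix $z\ge4$ and $e_1$, and consider only those primes of this set with $p\equiv-1\bmod z!$. Implied constants in this proof are absolute. Let $T$ be the number of primes that fit. A given $p$ fits with probability $(1+o(1))/(120p)$. So the mean of $T$ tends to
\[
\mu=\frac1{120\,\varphi(z!)}\sum_{e=e_0}^{e_1}\log\frac{e+2/3}{e+1/2},
\]
which is unbounded as $e_1\to\infty$. We claim that the variance of $T$ is $O(\mu)+o(1)$. Take $p>\tilde p$, with exponents $e\le\tilde e$, and put $g=\gcd(p-1,\tilde p-1)$. Note that $g/2$ is coprime to $6$.

\emph{Case $\tilde e\ge20e$.} An interval $J_{\tilde p,\tilde w}$ contains $\gg p^{1/2}/\tilde p\ge gp^{1/3}$ consecutive intervals $J_{p,w}$. The two congruences for $k'$ are compatible for a proportion $(2+o(1))/g$ of these $w$, and then they define one class modulo $(p-1)(\tilde p-1)/g$. Given that $\tilde p$ fits, the probability that $p$ fits is therefore asymptotic to $\frac1{240}\cdot\frac2g\cdot\frac g{p}=\frac1{120p}$. These pairs contribute $o(1)$ to the variance.

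\emph{Case $\tilde e<20e$.} Put $\xi=|p^{-e}-\tilde p^{-\tilde e}|$. If both primes fit, then $w\equiv\tilde w\bmod g$, so $k'\xi$ is within $4$ of a multiple of $g$. Cut $(X,2X]$ into pieces of length about $X^{1/2}$. This condition can hold only on a proportion $O(1/g+\min(1,1/(X\xi)))$ of the pieces. On each piece $w$ and $\tilde w$ are determined, and the two congruences hold with probability $O(g/(p\tilde p))$. So both primes fit with probability
\begin{equation}\label{pair}
\ll\frac1{p\tilde p}+\frac g{p\tilde p}\min\Bigl(1,\frac1{X\xi}\Bigr).
\end{equation}
The first term sums to $O(\mu)$, because $e\le\tilde e<20e$.

For the second term put $Y=X^{1/(10e_1^2)}$. The pairs with $X\xi\ge Y$ contribute $O(Y^{-1}\log^3X)$, since $\sum_{m,n\le X}\gcd(m,n)/(mn)\ll\log^3X$. If $X\xi<Y$, then
\[
|1-p^e/\tilde p^{\tilde e}|<Yp^{-1/2}\le1/Y .
\]
For given $\tilde p$ and $e$, this confines $p$ to an interval of relative length $O(1/Y)$ around $\tilde p^{\tilde e/e}$. For each $g\mid\tilde p-1$, the sum of $g/p$ over the $p\ne\tilde p$ in this interval with $p\equiv1\bmod g$ is $O(1/Y)$. If $e=\tilde e$, this is because $p-\tilde p$ is a non-zero multiple of $g$. If $e<\tilde e$, it is because $g\le\tilde p\le p/Y$. So these pairs contribute $O(Y^{-1}\log^2X)$, and the claim follows.

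By Chebyshev's inequality, $T\ge\mu/2$ with probability $1-O(1/\mu)-o(1)$. It remains to count the primes that fit but are not good. The expected number for which $u$ is an exception is $o(1)$. If $\gcd(w,p-1)>2$, then some prime $\ell>z$ divides both $p-1$ and $w$. For given $p$ and $\ell$ this has probability $O(1/(p\ell))$. The sum of $1/p$ over our primes with $p\equiv1\bmod\ell$ is $O(\mu/\ell)$ if $\ell\le\log^2X$, by the Siegel--Walfisz theorem, and it is always $O(\ell^{-1}\log X)$. So the expected number of primes that fit but are not good is $O(\mu/z)+o(1)$.

By Markov's inequality, a good prime exists with probability $1-O(1/z+1/\mu)-o(1)$. We choose first $z$ and then $e_1$ large.
\end{proof}

\begin{prop}\label{large}
Let $\delta>0$. For all but $o(X)$ of the even $k'\in(X,2X]$, the degree $d$ of every divisor of $P_k$ in $\q[j]$ satisfies $\min(d,n_k-d)\le X^\delta$.
\end{prop}

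\begin{proof}
Let $\varepsilon>0$. Apply Lemma \ref{primes} with some $e_0\ge\max(13,3/\delta)$, and then again with $20e_1$ in place of $e_0$. With probability at least $1-2\varepsilon$, we obtain good primes $p\le X^{1/e_0}$ and $\tilde p\le p^{1/19}$. We substitute $u=(k'-wp^e)/(p-1)$ in \eqref{degrees}, do the same for $\tilde p$, and subtract. This gives
\begin{equation}\label{compare}
\Bigl(\frac t{p-1}-\frac{\tilde t}{\tilde p-1}\Bigr)k'+\Bigl(t'-\frac{tw}{p-1}\Bigr)p^e-\Bigl(\tilde t'-\frac{\tilde t\tilde w}{\tilde p-1}\Bigr)\tilde p^{\tilde e}=O(p^2).
\end{equation}

If the coefficient of $k'$ is non-zero, its absolute value is at least $p^{-2}$. Then the eight integers $p,w,t,t',\tilde p,\tilde w,\tilde t,\tilde t'$, all at most $X^{1/e_0}$, leave $O(p^4)$ possibilities for $k'$. This accounts for $O(X^{12/13})$ weights.

Otherwise we multiply \eqref{compare} by $\tilde p-1$ and get
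\[
mp^e-\tilde m\tilde p^{\tilde e}=O(p^3),\qquad m=t'(\tilde p-1)-\tilde tw,\quad\tilde m=\tilde t'(\tilde p-1)-\tilde t\tilde w .
\]
Here $|m|\le2p^{2/3}\tilde p$ and $|\tilde m|\le\tilde p^2$. If $m\ne0$, then $(e,\tilde p,m,\tilde m)$ leaves $O(1)$ possibilities for $p$. So only $O(Q^{2/3+4/19})$ primes $p$ in any interval $[Q,2Q]$ can occur in this way. Since $2/3+4/19<1$, the sum of their reciprocals is $o(1)$. The probability that one of them fits is therefore $o(1)$.

In the remaining case $m=0$, so $t/(p-1)=t'/w$. As $t$ is even, the denominator of this fraction divides both $(p-1)/2$ and $w$, which are coprime. So the fraction is $0$ or $1$. Now \eqref{degrees} gives $\min(d,n_k-d)=O(p^2)$, which is less than $X^\delta$ for large $X$.
\end{proof}

\subsection{Factors of small degree}

We now work over $\mathbb C$. Let $\mathcal F$ be the closed standard fundamental domain in the upper half-plane $\mathbb H$. The letter $c$ denotes positive constants, not always the same. We use two results from transcendence theory.

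The first is due to Schneider \cite{Schneider}. Suppose that $j(\tau)$ is algebraic. Then $\tau$ is quadratic or transcendental. Moreover $E_2(\tau)\ne0$, because the quasi-period attached to a non-zero period of an elliptic curve over $\overline{\q}$ is transcendental.

The second is a special case of David's bound for linear forms in elliptic logarithms.

\begin{thm}[David {\cite[Th\'eor\`eme 2.1]{David}}]\label{David}
There is an integer $C\ge1$ with the following property. Let $\tau$ lie in a compact set $\Omega\subset\mathbb H$, and suppose that $j(\tau)\ne0,1728$ is algebraic of absolute logarithmic height at most $T$, where $T\ge1$. Let $\zeta$ be a root of unity and $D=[\q(j(\tau),\zeta):\q]$. Then
\[
|\tau-\zeta|\ge\exp\bigl(-O_\Omega((DT)^C)\bigr).
\]
\end{thm}

David's bound is applied here to the linear form $\omega_2-\zeta\omega_1$ in the periods of the curve $y^2=4x^3-gx-g$, where $g=27j/(j-1728)$ and $\tau=\omega_2/\omega_1$. This linear form is non-zero by Schneider's theorem, and $\log|\omega_1|\le O_\Omega(DT)$ by Liouville's inequality.

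To locate the roots of $P_k$ we use the contour integral of Duke and Jenkins \cite{DJ}. We have $f/(\Delta^{n_k}E_4^{a_k}E_6^{b_k})=P_k(j)+O(1/j)$. Multiplying by $-\Theta j/(j-\alpha)$ and taking constant terms gives, for large $y$,
\begin{equation}\label{integral}
P_k(\alpha)=\int_{\ii y}^{\ii y+1}G_\alpha(z)\Delta(z)^{-n_k}\,dz,\qquad G_\alpha=\frac{fE_4^{2-a_k}E_6^{1-b_k}}{\Delta\cdot(j-\alpha)} .
\end{equation}
The product formula for $\Delta$ shows that
\begin{equation}\label{Delta}
|\Delta|<0.005\ \text{ on }\mathcal F,\qquad|\Delta(z)|>0.007\ \text{ for }0.7\le\Im z\le0.75 .
\end{equation}

\begin{lem}\label{asymp}
Let $c_0>0$. Uniformly for $\tau\in\mathcal F$ with $|j(\tau)|\ge c_0$, we have
\[
\C_kf(\tau)=f(\tau)(1+\tau^{-k'})+O(\ee^{-ck}).
\]
In particular, the roots of all the $P_k$ lie in one bounded set.
\end{lem}

\begin{proof}
By continuity we may assume that $\tau\ne\ii$. Put $\alpha=j(\tau)$. By compactness there is $y\in[0.7,0.75]$, depending on $\tau$, such that $|j(z)-\alpha|\gg1$ on the line $\Im z=y$. Move the contour in \eqref{integral} down to this line, and multiply by $(\Delta^{n_k}E_4^{a_k}E_6^{b_k})(\tau)$. By \eqref{Delta}, the new integral contributes $O((5/7)^{n_k})$.

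A pole $\gamma\tau$ above the line, where $\gamma\in\mathrm{SL}_2(\z)$ has lower row $(r,s)$, contributes $f(\tau)(r\tau+s)^{-k'}$. Up to sign, only the rows $(0,1)$, $(1,0)$ and $(1,\pm1)$ can occur. The first always occurs. The last two give exponentially small terms, since $\tau$ stays away from the corners of $\mathcal F$. If $(1,0)$ does not occur, then $|\tau|^2\ge\Im\tau/0.75>1.1$, and $\tau^{-k'}$ is exponentially small as well.

The last assertion follows because $f(\tau)\to1$ as $\Im\tau\to\infty$.
\end{proof}

\begin{lem}\label{special}
For large $k$, the polynomial $P_k$ is coprime to $j(j-1728)P[f]$.
\end{lem}

\begin{proof}
Fix a root $\alpha$ of the latter polynomial, and fix $k$ modulo $12$. If $G_\alpha$ has poles in $\mathbb H$, they form the orbit of one point $z_1\in\{\ii,\ee^{2\pi\ii/3}\}$. We have $\Delta'(z_1)\ne0$, since $E_2(z_1)\ne0$. So the residue at $z_1$ in \eqref{integral} is $\Delta(z_1)^{-n_k}$ times a non-zero polynomial in $n_k$. By \eqref{Delta} it dominates the integral over $\Im z=0.75$, and hence $P_k(\alpha)\ne0$.

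If $G_\alpha$ is holomorphic on $\mathbb H$, we use the saddle point method, as in \cite{MOS}. Let $\ii y_0$ be the point at which $1/\Delta$ is smallest on the imaginary axis. Then $E_2(\ii y_0)=0$. The Fourier coefficients of $1/\Delta$ are positive. So on the line $\Im z=y_0$, taken modulo $1$, the function $|1/\Delta|$ has a unique and non-degenerate maximum at $\ii y_0$. Therefore
\[
P_k(\alpha)=\bigl(c\,G_\alpha(\ii y_0)+o(1)\bigr)\,n_k^{-1/2}\Delta(\ii y_0)^{-n_k}.
\]
All zeros of $G_\alpha$ have algebraic $j$-invariant, while $j(\ii y_0)$ is transcendental by Schneider's theorem. So $G_\alpha(\ii y_0)\ne0$.
\end{proof}

The next proof counts algebraic points near a transcendental curve by means of an auxiliary polynomial, in the manner of Bombieri and Pila \cite{BP} and Masser \cite{Masser}.

\begin{prop}\label{small}
There is $\delta>0$ such that, for all but $o(X)$ of the even $k'\in(X,2X]$, every root of $P_k$ has degree greater than $X^\delta$ over $\q$.
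\end{prop}

\begin{proof}
Take $0<\delta<1/(C(6C+7))$, with $C$ as in Theorem \ref{David}. Suppose that $P_k$ has a root $\alpha$ of degree at most $X^\delta$. By Lemma \ref{special}, $\alpha(\alpha-1728)P[f](\alpha)$ is a non-zero algebraic integer. After replacing $\alpha$ by a conjugate, we may assume that this product has absolute value at least $1$. Its three factors are bounded above, so each of them is bounded away from zero.

Write $\alpha=j(\tau)$ with $\tau\in\mathcal F$. Then $\tau$ lies in a fixed compact set and $|f(\tau)|\gg1$. Lemma \ref{asymp} gives $1+\tau^{-k'}=O(\ee^{-cX})$. So there is a rational number $t$, whose denominator $m$ divides $k'$, with
\begin{equation}\label{close}
|t-\tfrac12|\le0.17,\qquad\tau=\ee^{\pi\ii t}+O(\ee^{-cX}),\qquad\alpha=J(t)+O(\ee^{-cX}).
\end{equation}
Here $J(s)=j(\ee^{\pi\ii s})$, which is holomorphic for $|s-\frac12|<\frac12$. The height of $\alpha$ is bounded, so Theorem \ref{David} gives $m\gg X^{1/C-\delta}$. Each $t$ therefore arises from $O(X^{1-1/C+\delta})$ weights.

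Put $L=\lceil X^{3\delta}\rceil$ and $N=L^{2C+2}$. By the choice of $\delta$, it suffices to show that at most $N$ values of $t$ occur. Suppose otherwise. Then we have pairs $(t_i,\alpha_i)$ as in \eqref{close}, for $1\le i\le N$, with the $t_i$ distinct and different from $\frac25$.

Consider the polynomials $\Xi\in\z[s,y]$ of degree less than $L$ in each variable, with coefficients in $[0,\ee^L]$. There are at least $\ee^{L^3}$ of them. For each, the function $\phi(s)=\Xi(s,J(s))$ is at most $\ee^{O(L)}$ in absolute value on $|s-\frac12|\le0.49$. Let $T=\lfloor c_1L^{3/2}\rfloor$, with a small constant $c_1>0$. The vectors of the first $T$ Taylor coefficients of these functions at $\frac12$ lie in $\ee^{O(T^2)}$ boxes of side $\ee^{-T}$. Two of them lie in the same box. Taking the difference, we obtain $\Xi\ne0$ with coefficients of absolute value at most $\ee^L$ and
\[
|\phi(s)|\le\ee^{-T/2}\qquad\text{for }|s-\tfrac12|\le0.17 .
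\]

By \eqref{close} we have $|\Xi(t_i,\alpha_i)|\le2\ee^{-T/2}$. Multiplying $\Xi(t_i,\alpha_i)$ by the $L$-th power of the denominator of $t_i$ gives an algebraic integer of degree at most $X^\delta$, whose conjugates are at most $X^{O(L)}$ in absolute value. Since $X^\delta L\log X=o(T)$, its norm is less than $1$ in absolute value. Hence $\Xi(t_i,\alpha_i)=0$ for all $i$.

Now divide $\Xi$ by the largest possible power of $5s-2$, and keep the names $\Xi$ and $\phi$. The new polynomial has integer coefficients of size $\ee^{O(L)}$, and it still vanishes at all $(t_i,\alpha_i)$. So $\phi(t_i)=O(\ee^{-cX})$. Hermite's interpolation formula reads
\[
\phi(\tfrac25)=\sum_{i}\phi(t_i)\prod_{l\ne i}\frac{\frac25-t_l}{t_i-t_l}+\frac1{2\pi\ii}\oint_{|s-\frac12|=0.49}\frac{\phi(s)}{s-\frac25}\prod_{i}\frac{\frac25-t_i}{s-t_i}\,ds .
\]
We have $|t_i-t_l|\ge(2X)^{-2}$ and $N\log X=o(X)$, so the sum is $O(\ee^{-cX})$. The integral is at most $\ee^{O(L)}(0.27/0.32)^N$. Thus $|\phi(\frac25)|\le\ee^{-cN}$.

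On the other hand, $5^L\,\Xi(\frac25,y)$ is a non-zero integer polynomial whose roots have degree and height $O(L)$. Since $j'(\ee^{2\pi\ii/5})\ne0$, Theorem \ref{David} shows that each root has distance at least $\exp(-O(L^{2C}))$ from $J(\frac25)=j(\ee^{2\pi\ii/5})$. Hence $|\phi(\frac25)|\ge\exp(-O(L^{2C+1}))$. For large $X$ this contradicts the upper bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Take $\delta$ as in Proposition \ref{small}. By Proposition \ref{large}, for all but $o(X)$ of the even $k'\in(X,2X]$, the polynomial $P_k$ is either irreducible or has a root of degree at most $X^\delta$. By Proposition \ref{small}, the second possibility occurs for only $o(X)$ weights. Summing over dyadic intervals completes the proof.
\end{proof}

\subsection{The Galois group}

Let $\mathcal B(n)$ be the set of exponents in the binary expansion of $n$, and let $s(n)=|\mathcal B(n)|$. The following Newton polygon has the same shape as the one found by Wahab \cite{Wahab} for Legendre polynomials.

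\begin{lem}\label{two}
If $k\equiv2\bmod4$, the irreducible factors of $P[\C_k1]$ over $\q_2$ have the degrees $2^i$ with $i\in\mathcal B(n_k)$, each occurring once.
\end{lem}

\begin{proof}
Put $x=1/j$. The classical identity $E_4^{1/4}={}_2F_1(\frac1{12},\frac5{12};1;1728x)$ and Clausen's formula give
\[
E_4^{1/2}=\sum_{m\ge0}\frac{(6m)!}{(3m)!\,m!^3}\,x^m .
\]
The $m$-th coefficient has $2$-adic valuation exactly $3s(m)$. Since $b_k=1$, we have $P[\C_k1]=\sum_{m\le n_k}c_mj^{n_k-m}$, where
\[
\sum_{m\ge0} c_mx^m=(E_4^{1/2})^{-k/2}(1-1728x)^{-1/2}.
\]

The series whose $m$-th coefficient has valuation at least $3s(m)$ for all $m$ form a ring. Those for which all these inequalities are strict form an ideal. Any series in this ring with constant term $1$ is a unit, and its square is $1$ modulo the ideal. The series $(1-1728x)^{-1/2}=\sum\binom{2m}m432^mx^m$ is itself $1$ modulo the ideal. As $k/2$ is odd, it follows that $c_m$ has valuation exactly $3s(m)$.

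The vertices of the Newton polygon therefore lie at the partial sums of the binary expansion of $n_k$, taken from the top. Its sides have length $2^i$ and slope $3/2^i$, for $i\in\mathcal B(n_k)$. Each side gives one irreducible factor.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Galois}]
The three residue classes are exactly those with $k\equiv2\bmod4$ and $n=n_k$ odd. By Theorem \ref{Main} we may assume that the Galois group is transitive.

Suppose that it has blocks of size $b$ with $1<b<n$. By Lemma \ref{two}, each orbit of a decomposition group at $2$ on the set of blocks has size $2^i$ for some $i$. The $2^ib$ roots in these blocks form a union of orbits. So the translates $\mathcal B(b)+i$ partition $\mathcal B(n)$. In other words, $\mathcal B(n)$ is the direct sum of $\mathcal B(b)$ and $\mathcal B(n/b)$. Since $n$ is odd, both summands contain $0$ and at least one other element.

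We count the $n<2^N$ of this kind. The smaller summand has at most $\sqrt N$ elements, so it can be chosen in $2^{o(N)}$ ways. Let $g\ne0$ be one of its elements. The pairs $\{i,i+g\}$, with $i$ in the other summand, are disjoint. They form a matching in a union of paths on $N$ vertices, which leaves at most $((1+\sqrt5)/2)^N$ choices. So there are $o(2^N)$ such $n$, and the Galois group is primitive for almost all of our weights.

Finally, Cameron, Neumann and Teague \cite{CNT} proved that, for all $n$ outside a set of density zero, the only primitive groups of degree $n$ are the alternating and the symmetric group.
\end{proof}

\end{document}
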